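\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{ass}{Assumption}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.} }

\begin{document}

\title[Evolving phylogenies under cross-immunity]{Evolving phylogenies under cross-immunity:\\ the phase diagram in a large population}
\author{Claude}
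\date{Autonomous unpublished manuscript}

\begin{abstract}
Kliem and Winter introduced a tree-valued branching diffusion in which competition depends on genetic distance, with the aim of explaining the different shapes of viral phylogenies. We determine these shapes for logistic cross-immunity in a large population, in the scaling regime where the transitions between them occur. On an exponentially long time scale the phylogeny converges to a single strain which dies out, to a persistent trunk, to the tree-valued Moran model with $K$ serotypes, or to a Yule tree. The phase boundaries and the number $K$ are explicit in terms of one universal constant. Trunks and serotypes appear only if competition does not vanish at large distances. For kernels of compact support we obtain a sharp threshold between extinction and survival with unbounded diversity. The main step is to compute the exponential rate at which a strain splits in two.
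\end{abstract}

\maketitle
{\tiny\tableofcontents}

\section{Introduction and Motivation}

Phylogenies of RNA viruses come in a few recognizable shapes \cite{GPG04}. Influenza~A has one trunk with short side branches, dengue circulates in a handful of serotypes, and HIV radiates into more and more lineages. A standard explanation is cross-immunity. A virus competes for hosts mostly with its close relatives, so a lineage profits from being genetically far from all others.

Kliem and Winter \cite{KW} built this mechanism into a branching diffusion whose state is the phylogeny itself, encoded as a metric measure space. Their model is meant to produce four patterns: (a) one dominating strain, (b) boundedly many coexisting strains, (c) unboundedly many strains with proper frequencies, and (d) unboundedly many strains without proper frequencies. They prove that the particle approximations are tight and that the limits solve a martingale problem. They leave open which patterns the model produces, and for which parameters.

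We answer this question for logistic cross-immunity in a large population. The parameters are an effective population size $S$, the range $d$ of cross-immunity, and the fraction $u$ of the competition which is felt at all genetic distances. The transitions take place when $d\approx\theta S^2$. There are explicit thresholds $\theta_c=\theta_0\ge\theta_1\ge\theta_2\ge\dots$ with the following meaning.
\begin{itemize}
\item If $\theta>\theta_c$, the population stays a single strain until it dies out.
\item If $u>0$ and $\theta_K<\theta<\theta_{K-1}$, exactly $K$ strains coexist. They have equal frequencies, and their phylogeny evolves as in a neutral Moran model.
\item If $u=0$ and $\theta<\theta_c$, the strains multiply as in a Yule process.
\end{itemize}
This gives patterns (a), (b) and (d). Pattern (c) arises from (b) in the further limit $u\downarrow0$. The window of a persistent trunk is $\frac{1-u}{1+u}\theta_c<\theta<\theta_c$, so it closes when $u=0$.

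Parts of this picture have been anticipated in other models. Simulations in \cite{FGB03,TLPF05} suggest that an influenza-like trunk needs a component of immunity which acts across all strains. Yan, Neher and Shraiman \cite{YNS19} derive a phase diagram heuristically for rapidly adapting pathogens with immune memory. The idea of treating speciation as the survival of a deep split, and of comparing its rate with the rate of extinction, appears there. Takahata \cite{Tak90} argued that strongly balanced alleles have a neutral genealogy on a stretched time scale. Feng \cite{Fen09} proved a cascade of transitions in the number of overdominant alleles when mutation is rare. In the last two works, as in the phylogeny model of \cite{LS09}, a new type is distinct from its first appearance. In our setting it has to grow out of a neutral split in the genealogy.

Rigorous work on tree-valued processes with interaction has treated their construction \cite{DGP12,KW,BGKTW} and genealogical distances under weak selection \cite{DGP12,PV12}. We know of no earlier result on the shape of the phylogeny under strong distance-dependent competition.

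Our proof reduces the process to a birth and death chain for the number of strains. This part follows the pathwise approach to metastability \cite{CGOV84,FW} and the separation of time scales familiar from adaptive dynamics \cite{Cha06}. The loss of a strain is a finite-dimensional large deviation, but the birth of a strain is not. A branch point must survive for a time of order $S$ while its protection by cross-immunity builds up from zero. Meanwhile new branch points form on both of its sides and change the selection acting on it. We obtain the exact exponent by following a closest pair of subclans in place of the given branch point. One concave eigenfunction serves as a supersolution for all such pairs. The matching lower bound comes from a Doob transform.

We do not treat trait-dependent rates, the regime $d\ll S^2$, or the phase boundaries themselves. For $u>0$ our description covers the time scale on which strains are replaced, and not the much longer one on which the population finally dies.

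Section~\ref{S:model} introduces the model and states the results. Section~\ref{S:mass} controls the masses of the strains. Section~\ref{S:split} computes the cost of a speciation. Section~\ref{S:step} combines the two to describe one change in the number of strains, and Section~\ref{S:finish} derives the theorems.

\section{The model}\label{S:model}

In this section we define the process, fix the scaling and state the results.

\subsection{The state space and the dynamics}
A phylogeny is a compact ultrametric space $(X,r)$ with a finite measure $\mu$ of full support. We identify phylogenies up to measure-preserving isometry and use the Gromov-weak topology \cite{GPW09,DG19}.

\begin{ass}[Cross-immunity kernel]\label{A:U}
The function $U:[0,\infty)\to[0,1]$ is non-increasing and Lipschitz, with $U(0)=1$ and $U'(0)=-\kappa<0$. There is $u\in[0,1)$ such that $U(r)=u+O(1/r)$ as $r\to\infty$.
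\end{ass}

The usual examples are $u+(1-u)e^{-r}$ and $u+(1-u)(1-r)_+$. Given $S\ge1$ and $d>0$, an individual $x$ has growth rate
\begin{equation}\label{e:g}
 g(x):=S\Big(1-\int_X U\big(r(x,x')/d\big)\,\mu(\dd x')\Big).
\end{equation}
This is the model of \cite{KW} with branching rate $\beta\equiv1$, mutation probability $\frac12$, $\gamma^{\rm birth}\equiv S$ and $\gamma^{\rm death}(m,r)=SmU(r/d)$. Traits are neutral and we forget them. Genetic distance then equals the time back to the most recent common ancestor.

We use the following construction. Attach a uniform label in $[0,1]$ to the points of the initial space, so that the initial measure has no atoms. Run historical super-Brownian motion with branching rate $2$, each individual inheriting the labelled point of its ancestor; see \cite{DP91} and \cite[Sections~II.8 and~III.1]{Per02}. The Brownian paths only record ancestry. Two individuals alive at time $t$ are at distance $t+r(x,x')$ if they descend from distinct labelled points above $x$ and $x'$. Otherwise their distance is $t-s$, where $s$ is the time at which their paths separate. This yields the genealogy-valued Feller diffusion of \cite{DG19}.

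The growth rate \eqref{e:g} is added by Dawson's Girsanov transformation \cite[Section~IV.1]{Per02}, which applies because $g\le S$ rules out explosion. The result $\CX_t=(X_t,r_t,\mu_t)$ is a strong Markov solution of the martingale problem in \cite[Theorem~2]{KW}. All statements below concern this solution, and $(\CF_t)$ denotes the filtration of the construction.

A \emph{clan} consists of the descendants of a set of individuals chosen at some stopping time. Its diameter grows at most at unit speed. We need three standard properties.
\begin{itemize}
\item[(P1)] The mass $z$ of a clan is continuous and absorbed at $0$. It satisfies $\dd z=\bar g z\,\dd t+\dd M$, where $\bar g$ is the mean of $g$ over the clan and $M$ is a local martingale with $\dd\langle M\rangle=2z\,\dd t$. Disjoint clans have orthogonal martingales.
\item[(P2)] For $s<t$, only finitely many individuals alive at time $s$ have descendants at time $t$.
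\item[(P3)] If $g$ is replaced by $\tilde g$ up to a stopping time, and $g-\tilde g$ is bounded until then, the two laws have relative entropy $\frac14\E\iint(g-\tilde g)^2\,\dd\mu_t\,\dd t$.
\end{itemize}

\subsection{The large population regime}

\begin{ass}[Scaling]\label{A:scale}
As $S\to\infty$, we have $d/S^2\to\theta\in(0,\infty)$, the initial mass tends to $1$, and the initial diameter is $o(S)$.
\end{ass}

For $p\in[0,1]$ we always write $y:=p(1-p)$. For $v\ge0$ put
\begin{equation}\label{e:lambda}
 \lambda(v):=\inf_{h\in H^1_0(0,1)\setminus\{0\}}\frac{\int_0^1e^{vy}h'(p)^2\,\dd p}{\int_0^1e^{vy}h(p)^2y^{-1}\,\dd p},
 \qquad \Lambda:=\int_0^\infty\lambda(v)\,\dd v .
\end{equation}
This is the rate at which the Wright--Fisher diffusion with overdominance, with generator $y\partial_p^2+vy(1-2p)\partial_p$, loses one of its two types; compare \cite{Rob62}. The function $\lambda$ is positive and continuous. The test functions $y$ and $y\wedge\frac18$ show that $\lambda\le2$ and that $\lambda$ decays exponentially. So $\Lambda$ is a finite universal constant.

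Put $w_k:=1/(1+(k-1)u)$ for $k\ge0$. For $k\ge1$ define
\begin{equation}\label{e:BD}
 B_k:=\frac{\theta\Lambda}{\kappa w_k^3},\qquad D_k:=\frac{1-u}{2}\,w_kw_{k-1}.
\end{equation}
In equilibrium, $k$ distant strains have mass $w_k$ each. We will see that they gain a strain at rate about $e^{-SB_k}$ and lose one at rate about $e^{-SD_k}$. Note that $D_1=\frac12$. The thresholds are
\begin{equation}\label{e:theta}
 \theta_0=\theta_c:=\frac{\kappa}{2\Lambda},\qquad \theta_k:=\theta_c\,(1-u)\,w_k^4w_{k+1}\quad(k\ge1).
\end{equation}
Thus $\theta>\theta_c$ means $B_1>D_1$, and for $k\ge1$, $\theta>\theta_k$ means $B_k>D_{k+1}$. If $u>0$, then $B_k$ increases strictly, while $D_k$ and $\theta_k$ decrease strictly to $0$.

\subsection{The phase diagram}
The limit processes consist of finitely many points whose mutual distances grow at unit speed. In the \emph{$K$-Moran tree} \cite{GPW13} there are $K$ points of mass $w_K$, initially at distance zero. For each ordered pair $i\ne j$, point $j$ is replaced by a copy of point $i$ at rate one. The \emph{Yule tree} starts from one point. Every point has mass one and is duplicated at rate one.

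\begin{theorem}[Phase diagram]\label{T:phase}
Let Assumptions~\ref{A:U} and~\ref{A:scale} hold. In each of the following cases there is a deterministic time scale $\tau=\tau(S)$ such that the finite-dimensional distributions of $(X_{t\tau},\,r_{t\tau}/\tau,\,\mu_{t\tau})_{t>0}$ converge to those of a process $\CY$.
\begin{itemize}
\item[(i)] If $\theta>\theta_c$, then $S^{-1}\log\tau\to\frac12$, and $\CY$ is a point of mass one which is killed at rate one.
\item[(ii)] If $u>0$ and $\theta_K<\theta<\theta_{K-1}$ for some $K\ge1$, then $S^{-1}\log\tau\to B_K\wedge D_K$, and $\CY$ is the $K$-Moran tree.
\item[(iii)] If $u=0$ and $\theta<\theta_c$, then $S^{-1}\log\tau\to B_1$, and $\CY$ is the Yule tree.
\end{itemize}
\end{theorem}

In case (ii) with $K=1$, the proof shows that new strains arise on the time scale $\tau$, but that one of the two branches is always lost within time $o(\tau)$. This is a trunk with short side branches.

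Our second result concerns infinite time. Suppose that $U$ vanishes on $[R,\infty)$, and call the classes of the relation $r<Rd$ \emph{strains}.

\begin{theorem}[Survival threshold]\label{T:surv}
Let Assumptions~\ref{A:U} and~\ref{A:scale} hold, and let $U$ have compact support. If $\theta>\theta_c$, the probability that the population survives forever tends to $0$ as $S\to\infty$. If $\theta<\theta_c$, then with probability tending to $1$ the population survives forever and its number of strains diverges as $t\to\infty$.
\end{theorem}

\begin{corollary}[The four patterns]\label{C:four}
Let $\theta<\theta_c$, and normalize the measure of $\CY_t$.
\begin{itemize}
\item[(a)] If $u>0$ and $\theta>\theta_1$, then $\CY_t$ is a single point.
\item[(b)] If $u>0$ and $\theta_K<\theta<\theta_{K-1}$ with $K\ge2$, then as $t\to\infty$, $\CY_t$ converges in law to Kingman's coalescent tree with $K$ leaves of mass $1/K$.
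\item[(c)] If $u\downarrow0$ in {\rm(b)}, with $\kappa$ and $\theta$ fixed, then $uK\to(\theta_c/\theta)^{1/5}-1$. The tree in {\rm(b)} converges to the Kingman measure tree, which has infinitely many points and in which every ball has positive mass.
\item[(d)] If $u=0$, then the distance between two points sampled independently from $\CY_t$, divided by $t$, tends to $1$ in probability. On the scale of its height the tree becomes a star whose branches have vanishing mass.
\end{itemize}
\end{corollary}

\begin{remark}[The original parameters]
Consider the model of \cite{KW} with constant branching rate $\beta$, mutation probability $q$ and net competition rate $\Gamma(m,r)=a-cmU(r/d_0)$. Measuring mass in units of $a/c$ and time in units of $a/(c\beta)$, and rescaling distances, gives \eqref{e:g} with $S=a^2/(c\beta)$ and $d=d_0c/(2qa)$. The condition $\theta<\theta_c$ for survival becomes $a^5>\Lambda d_0c^3\beta^2/(\kappa q)$.
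\end{remark}

\section{Uniform bounds on the masses of the strains}\label{S:mass}

In Sections~\ref{S:mass}--\ref{S:step} we assume that $U=u$ on $[R,\infty)$, where $1\le R\le S^5+1$. The kernel may depend on $S$ outside $[0,1]$, as long as its Lipschitz constant stays bounded. General kernels are recovered in Section~\ref{S:finish}. Constants $c,C>0$ do not depend on $S$, and \emph{w.h.p.} means with probability tending to one as $S\to\infty$.

Strains are again the classes of $r<Rd$. Let $G_k(\eps)$ be the set of states with $k$ strains, each of diameter at most $\eps S$ and of mass within $\eps$ of $w_k$. A possibly random state is \emph{$k$-regular} if, for every $\eps>0$, it lies in $G_k(\eps)$ w.h.p. An asymptotic statement which holds for all deterministic regular initial states holds uniformly on $G_k(\eps_S)$ whenever $\eps_S\to0$. It therefore extends to random regular states.

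Fix $k\ge1$ and drop the index from $w_k,B_k,D_k$. Start with $k$ strains and call their clans \emph{families}. Let $z=(z_1,\dots,z_k)$ be their masses and $\Delta$ the largest of their diameters. By (P1),
\begin{equation}\label{e:z}
 \dd z_i=Sz_i\big(f_i(z)+\chi_i\big)\dd t+\dd M_i,\qquad f(z):=\1-Az,\qquad A:=\mathrm{diag}(\alpha)+u\1\1^{\top},
\end{equation}
with $\alpha_i=1-u$ and $|\chi_i|\le Cz_i\Delta/d$. Put
\[
 z^*:=A^{-1}\1,\qquad V(z):=\tfrac12(z-z^*)^\top A(z-z^*),\qquad \Psi(z):=\sum\nolimits_i z_if_i(z)^2 .
\]
Then $z^*=(w,\dots,w)$ and $\nabla V=-f$. The zeros of $\Psi$ in $[0,\infty)^k$ are the vectors with $j$ coordinates equal to $w_j$ and the rest equal to zero, $0\le j\le k$. On a face $\{z_i=0\}$ the minimum of $V$ is $\frac12(kw_k-(k-1)w_{k-1})=D$. It is attained only when all other coordinates equal $w_{k-1}$.

Choose $m^*\ge k+2$ so large that $V\ge D+1$ whenever $\sum_iz_i\ge m^*$. Put $\rho:=d/\sqrt{\log S}$ and
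\[
 \zeta:=\inf\Big\{t\ge0:\ \min\nolimits_iz_i(t)=0\ \text{ or }\ \Delta_t\ge\rho\ \text{ or }\ \sum\nolimits_iz_i(t)\ge m^*\Big\}.
\]
Up to time $\zeta$ the errors $\chi_i$ tend to zero uniformly. A state with $k$ strains is \emph{admissible} if $\zeta>0$. An event has \emph{cost at least $E$} if its probability is at most $e^{-S(E-o(1))}$, uniformly in the admissible initial state and in the deterministic times which enter its definition. It is \emph{negligible} if this holds for every $E$.

\begin{lemma}[Survival of clans]\label{L:feller}
Disjoint clans with masses $a_1,\dots,a_n$ are all alive after time $1/S$ with probability at most $\prod_i(1-e^{-2Sa_i})\le\prod_i2Sa_i$.
\end{lemma}

\begin{proof}
The function $\phi(t):=S/(1-e^{-St})$ solves $\phi'=S\phi-\phi^2$. Let $a_i(s)$ be the mass at time $s$. Since $g\le S$, each process $1-\exp(-\phi(1/S-s)a_i(s))$ is a supermartingale. By orthogonality so is their product. Let $s\uparrow1/S$ and note that $\phi(1/S)\le2S$.
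\end{proof}

Apply this to finer and finer partitions of a population of mass $m$. The expected number of individuals with descendants one time unit later is then at most $2Sm$. The expected number of pairs of such individuals is at most $(2Sm)^2$.

For later use, the next lemma allows $\alpha$, and with it $z^*$, $V$ and $\Psi$, to depend on time.

\begin{lemma}[Escape]\label{L:escape}
Let \eqref{e:z} hold up to a stopping time, with $\alpha_i(t)\in[\frac{1-u}2,1-u]$ and $|\alpha_i'|\le1$. Let $0<a<b$ and $\gamma\in(0,1)$, and suppose that $\Psi$ is bounded away from zero on $\{a\le V\le b\}$. If $V_0\le a$ and the errors $\chi_i$ are bounded by a small enough constant, then for large $S$ the stopped process reaches $V=b$ by time $T$ with probability at most $(1+CS^2T)e^{-\gamma S(b-a)}$.
\end{lemma}

\begin{proof}
By It\^o's formula, the drift of $e^{\gamma SV}$ on $\{V\le b\}$ is
\[
 \gamma S^2e^{\gamma SV}\Big(-(1-\gamma)\Psi-\sum\nolimits_iz_if_i\chi_i+O(1/S)\Big).
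\]
This is negative on $\{a\le V\le b\}$ and at most $CS^2e^{\gamma Sa}$ on $\{V\le a\}$. Optional stopping gives the claim.
\end{proof}

\begin{proposition}[Mass bounds]\label{P:mass}
Put $\ell:=\log^2S$.
\begin{itemize}
\item[(i)] Let $x>0$ and $t\ge\ell$. Given $\CF_{t-\ell}$, the event that $V_s\ge x$ for some $s\in[t,t+\ell]$ with $s\le\zeta$ has cost at least $x$.
\item[(ii)] For $\eta>0$, the event that $\{s\le S^3\wedge\zeta:V_s>\eta\}$ has Lebesgue measure greater than $\sqrt S$ is negligible.
\item[(iii)] From a $k$-regular state, $\PP(\zeta\le1)\ge e^{-S(D+o(1))}$.
\end{itemize}
\end{proposition}

\begin{proof}
{\em (i).} Fix $\eta>0$. We first show that, outside a negligible event, the set $\{V\le\eta\}$ is reached or $\zeta$ occurs before time $\ell$. Volterra's function $H(z):=\sum_i(z_i-w\log z_i)$ has drift
\[
 -2SV+S\sum\nolimits_i(z_i-w)\chi_i+\sum\nolimits_i w/z_i .
\]
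For a large constant $C_1$, this is at most $-\eta S$ as long as $V>\eta$, $\min_iz_i\ge C_1/S$ and $\zeta$ has not occurred. On this set $H$ varies by $O(\log S)$, so the mean exit time is $O(S^{-1}\log S)$. Once some $z_i\le C_1/S$, that family dies within time $1/S$ with probability at least $e^{-2C_1}$, by Lemma~\ref{L:feller}. So every time interval of length $CS^{-1}\log S$ brings success with conditional probability at least $c$. The probability of failing until time $\ell$ is at most $e^{-cS\log S}$.

Now remove from $[\eta,x]$ the $\eta$-neighbourhoods of the finitely many values of $V$ at the zeros of $\Psi$. Apply Lemma~\ref{L:escape} and the strong Markov property to each remaining interval. Starting in $\{V\le\eta\}$, level $x$ is reached within time $2\ell$ with probability at most $S^Ce^{-\gamma S(x-C\eta)}$. Let $\eta\downarrow0$ and $\gamma\uparrow1$.

{\em (ii).} Cut time into intervals of length $\ell$. On the event in question, $V$ exceeds $\eta$ before $\zeta$ in at least $n:=\lfloor\sqrt S/(3\ell)\rfloor$ pairwise non-adjacent intervals other than the first. By (i) this has probability at most $(S^3e^{-\eta S/2})^n$.

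{\em (iii).} Up to time $1\wedge\zeta$ we have $\chi_i=o(1/S)$. The Girsanov density which removes these errors is bounded in every $L^q$, so by H\"older's inequality we may set them to zero. Then $z(t/S)$ is a diffusion with drift $z_if_i(z)$ and variance $2z_i/S$. By the Freidlin--Wentzell lower bound \cite[Chapter~5]{FW}, it stays in a given tube around a piecewise smooth path $\varphi$ in $(0,\infty)^k$ with $\varphi(0)=z^*$ with probability at least
\[
 \exp\Big(-\frac S4\int\sum\nolimits_i\frac{(\dot\varphi_i-\varphi_if_i(\varphi))^2}{\varphi_i}\,\dd t-o(S)\Big).
\]
The solution of $\dot z_i=z_if_i(z)$ started at $z^0:=(\eta,w_{k-1},\dots,w_{k-1})$ converges to $z^*$, since $H$ is a strict Lyapunov function. Let $\varphi$ join $z^*$ to a nearby point of this orbit and then follow the orbit backwards to $z^0$. The exponent is at most $S(V(z^0)+\eta)\le S(D+C\eta)$. Once $z_1\le2\eta$, the first family dies within time $1/S$ with probability at least $e^{-4\eta S}$. Let $\eta\downarrow0$.
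\end{proof}

\section{The cost of a speciation}\label{S:split}

In this section we show that the creation of a new strain has cost exactly $B$. A \emph{branch point} is a vertex of the genealogical tree of a family, counted $j-1$ times if it has $j$ children. Its \emph{age} is the distance between individuals on different sides of it. Its \emph{birth time} is the present time minus its age. So $\Delta$ is the age of the oldest branch point. We will see that the cost of reaching age $xS$ is governed by
\begin{equation}\label{e:I}
 I(x):=\frac1w\int_0^x\lambda\big(w^2\kappa s/\theta\big)\,\dd s .
\end{equation}
Note that $0<I(x)\le2x/w$ for $x>0$, and that $I(x)\uparrow B$ as $x\to\infty$.

We begin with a bound which is sharp when selection is weak. While the total mass is at most $m^*$, growth rates within a clan of diameter at most $\omega S$ differ by at most $C_0\omega$. Here $C_0$ depends only on $U$, $\theta$ and $m^*$.

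\begin{lemma}[Counting lineages]\label{L:lin}
Let $\CC_1,\dots,\CC_l$ be disjoint clans and $n_1,\dots,n_l\ge2$. Consider the event that, for each $j$, at least $n_j$ members of $\CC_j$ at time $0$ have descendants at time $t+2$, and that the following holds up to time $t+1$. The total mass is at most $m^*$. Each $\CC_j$ has diameter at most $\omega S$, and has mass at most $\bar z$ outside a set of times of measure $b$. This event has probability at most
\[
 S^Ce^{Cb}\exp\Big(-t\sum\nolimits_j\big(n_j(n_j-1)/\bar z-C_0n_j\omega\big)\Big).
\]
\end{lemma}

\begin{proof}
From time $1$ on, split each $\CC_j$ into the finitely many subclans founded by single individuals at time $0$. Let $q_i$ be their relative frequencies in $\CC_j$, and let $W_j$ be the mass of $\CC_j$. By (P1), $q_i$ has drift at most $C_0\omega q_i$, and $\dd\langle q_i,q_{i'}\rangle=2q_i(\delta_{ii'}-q_{i'})W_j^{-1}\dd t$. Frequencies in different clans are orthogonal. Let $\Pi\le1$ be the sum of $\prod_iq_i$ over all ways of choosing $n_j$ subclans from each $\CC_j$. Then
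\[
 \Pi_s\exp\int_1^s\sum\nolimits_j\big(n_j(n_j-1)/W_j-C_0n_j\omega\big)\,\dd s'
\]
is a supermartingale until the bound on the total mass or on a diameter fails. By Lemma~\ref{L:feller}, the conditional probability that enough subclans survive from time $t+1$ to time $t+2$ is at most $S^C\Pi_{t+1}$. The claim follows.
\end{proof}

\begin{corollary}[Small diameters stay small]\label{C:small}
There is $\delta_0>0$ such that the following holds w.h.p.\ for a clan of initial diameter at most $\delta_0S$, as long as the total mass does not exceed $m^*$. For every integer $0\le j\le S^8$, its members at time $(j+1)\sqrt S$ have a single ancestor at time $j\sqrt S$. In particular, its diameter is at most $2\sqrt S$ during $[\sqrt S,S^8]$.

From a $k$-regular state, for every $\eps>0$, w.h.p.\ $\CX_t\in G_k(\eps)$ for all $t\le S^8$.
\end{corollary}

\begin{proof}
Use Lemma~\ref{L:lin} with $n_1=2$, $\bar z=m^*$, $b=0$ and $\omega=2\delta_0$. For small $\delta_0$, the probability of a first failure at a given $j$ is at most $e^{-c\sqrt S}$. For the last statement add Lemma~\ref{L:escape}.
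\end{proof}

Next we consider two disjoint clans in one family. Suppose that every other individual competes equally with all members of the two clans. Suppose also that both have diameter at most $\omega S$, that distances between them lie in $[a,a+\omega S]$, and that the total mass is at most $m^*$. Let $W$ be their combined mass, $p$ the share of the first, and $v:=S(1-U(a/d))$. By (P1),
\begin{equation}\label{e:p}
 \dd p=y\big(Wv(1-2p)+\chi\big)\dd t+\dd N,\qquad \dd\langle N\rangle=\frac{2y}W\,\dd t,\qquad|\chi|\le C\omega .
\end{equation}
The martingale $N$ is orthogonal to the masses of the families. It is also orthogonal to relative frequencies within either clan or within another family. If $a=xS$, then $v\to\kappa x/\theta$. The drift of a function $h(p)$ is
\begin{equation}\label{e:drift}
 \frac yW\,h''+Wv\,y(1-2p)\,h'+\chi\,y\,h' .
\end{equation}

We use two kinds of test functions. Let $h=h_v$ be the positive minimizer in \eqref{e:lambda} with $h(\frac12)=1$. It is symmetric and solves $yh''+vy(1-2p)h'=-\lambda(v)h$. Since $(e^{vy}h')'<0$, we have $(1-2p)h'\ge0$, and then $h''<0$. Since $h=O(\sqrt y)$, the equation also shows that $h'$ is bounded. Concavity gives
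\begin{equation}\label{e:h}
 y\le h\le 1\wedge C_vy,\qquad y|h'|\le h,\qquad y|h''|\le(2+v)h .
\end{equation}
For large $v$ we use $F:=e^{-c_0v'y}$, where $c_0:=w^2/8$ and $0\le v'\le v$. If $W\ge w/2$ and $|\chi|\le1$, then \eqref{e:drift} shows that the drift of $F$ is at most
\begin{equation}\label{e:F}
 -c_0v'yF\Big(\frac w4\,v(1-2p)^2-C\Big).
\end{equation}

\begin{proposition}[Upper bound]\label{P:upper}
\mbox{}
\begin{itemize}
\item[(i)] Let $0\le x_0<x$, and let $\CC$ be a ball of diameter at most $x_0S+1$ in an admissible state. The event that two of its members have descendants at time $(x-x_0)S\le\zeta$ has cost at least $I(x)-I(x_0)$.
\item[(ii)] Let $\CA_s(x)$ be the event that some individual alive at time $s$ has two descendants at time $s+1$ which both have descendants at time $s+xS\le\zeta$. Given $\CF_s$, it has cost at least $I(x)$.
\end{itemize}
\end{proposition}

If a branch point born at time $b>0$ reaches age $xS$ by time $\zeta$, then $\CA_{\lfloor b\rfloor}(x)$ occurs.

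\begin{proof}
Part (ii) follows from (i), applied at time $s+1$ to the clans of the individuals alive at time $s$. The expected number of these clans which are still alive is $O(S)$.

For (i), fix $\bar w>w$ and $\eps=(x-x_0)/n$, and put $t_j:=j\eps S$. For $1\le j<n$, the $j$th \emph{block} is $[t_j,t_{j+1}]$. Its \emph{twigs} are the clans of the single individuals at time $t_{j-1}$ which descend from $\CC$. During the block each twig has diameter at most $2\eps S$. On the event in question at least two twigs are alive throughout every block.

\step{Step 1 (Two reductions)}
Use Lemma~\ref{L:lin} with $\omega=x+1$ and $\bar z=m^*$. For a large constant $n_0$, the event that more than $n_0$ twigs are alive at the start of some block has cost at least $B$. We may therefore discard it. By Proposition~\ref{P:mass}(ii) we may also assume that all families have mass at most $\bar w$ outside a set of times of measure $\sqrt S$.

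\step{Step 2 (The lifetime of a closest pair)}
At a stopping time in block $j$, choose a closest pair among the living twigs. By ultrametricity, every other individual is equidistant from all members of the pair. So \eqref{e:p} applies, with $|\chi|\le C\eps$ and, for large $S$,
\[
 0\le v\le\bar v_j:=\kappa\big(x_0+(j+1)\eps\big)/\theta+\eps .
\]
Put $h:=h_{\bar w^2\bar v_j}$ and $\lambda_j:=\lambda(\bar w^2\bar v_j)/\bar w$. Since $h''\le0\le(1-2p)h'$, the expression \eqref{e:drift} is increasing in both $W$ and $v$. So $h(p)$ has drift at most $-(\lambda_j-C\eps)h$ when $W\le\bar w$, and at most $Ch$ otherwise. By \eqref{e:h}, the constants do not depend on $\eps$.

By Lemma~\ref{L:feller}, both twigs survive one more unit of time with probability at most $4S^2W^2y\le S^Ch(p)$. Hence the conditional probability that the pair lasts for time $t+1$ within the block, before $\zeta$ and subject to Step~1, is at most
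\begin{equation}\label{e:pair}
 S^Ce^{C\sqrt S}e^{-(\lambda_j-C\eps)t}.
\end{equation}

\step{Step 3 (Summing up)}
Choose a closest pair at time $t_j$, and a new one whenever a member of the current pair dies. At most $n_0$ pairs are used in the block, and their durations add up to $\eps S$. Apply \eqref{e:pair} to each of them and sum over the integer parts of the durations. Given $\CF_{t_j}$, the block is completed with probability at most $\exp(-\eps S(\lambda_j-C\eps)+o(S))$. So the cost is at least $\sum_{j=1}^{n-1}\eps(\lambda_j-C\eps)$. This tends to $I(x)-I(x_0)$ as $\eps\downarrow0$ and $\bar w\downarrow w$.
\end{proof}

\begin{proposition}[Lower bound]\label{P:lower}
From a $k$-regular state, $\PP(\zeta\le2\rho)\ge e^{-S(B+o(1))}$.
\end{proposition}

\begin{proof}
By Corollary~\ref{C:small} we may restart at time $\sqrt S$ and assume that all diameters are at most $\sqrt S$. Use the labels to split the first family into two \emph{halves} of equal mass. Their mutual distances at time $t$ lie in $[t,t+\sqrt S]$. Fix a large $x$ and small $\eps,\eta>0$ with $x/\eps\in\mathbb N$. Let $\xi$ be the minimum of $\rho\wedge\zeta$ and the first time at which $V\ge\eta$, or at which a half or another family has diameter at least $3\sqrt S$. Up to time $\xi$, equation \eqref{e:p} holds with $v=v_t:=S(1-U(t/d))$, $\chi=o(1)$ and $|W-w|\le C\sqrt\eta$.

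\step{Step 1 (A subsolution)}
We define functions $h^t$ such that $h^t(p_t)$ has drift at least $-c_th^t(p_t)$ between the finitely many times at which the definition changes.

For $j\eps S\le t<(j+1)\eps S\le xS$, put $h^t:=h_{w^2\kappa j\eps/\theta}$. By \eqref{e:drift} and \eqref{e:h} we can take
\[
 c_t=w^{-1}\lambda(w^2\kappa j\eps/\theta)+C_x(\eps+\sqrt\eta).
\]
For $xS\le t\le\rho$, put $h^t:=1-e^{-c_0v_ty}$, which increases in $t$. By \eqref{e:F}, and since $x$ is large, the drift can be negative only where $y\ge\frac15$. There $h^t\ge\frac12$, so we can take $c_t=Ce^{-c_0v_t/6}$.

We have $v_t\ge\kappa t/(2\theta S)$ for $t\le\rho$. Therefore $\int_0^\rho c_t\,\dd t\le S(B+\eta')$, where $\eta'$ can be made arbitrarily small by choosing first $x$ and then $\eps$ and $\eta$.

\step{Step 2 (A Doob transform)}
Let $Z$ be the stochastic exponential of $\int\partial_p\log h^t(p_t)\,\dd N_t$, stopped at $\xi$, and set to zero once a half has died. At each time at which the definition of $h^t$ changes, the old and the new function are both comparable to $y$. So It\^o's formula gives
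\begin{equation}\label{e:Z}
 \frac{Z_t}{Z_s}\le C\,\frac{h^t(p_t)}{h^s(p_s)}\exp\int_s^tc_{s'}\,\dd s',\qquad s\le t\le\xi .
\end{equation}
In particular $Z$ is a martingale bounded by $Ce^{S(B+\eta')}$. Under $\QQ:=Z_\xi\PP$, both halves survive until $\xi$.

We claim that $\QQ(\xi=\rho\wedge\zeta)\to1$. By the orthogonality of $N$, the equations for $z$, and for the relative frequencies within a half or another family, are the same under $\QQ$ as under $\PP$. So Lemma~\ref{L:escape} keeps $V$ below $\eta$ w.h.p.

The supermartingale in the proof of Lemma~\ref{L:lin} is also unaffected, and only the last unit of time in that proof needs attention. By \eqref{e:Z} we have $Z_{t+1}\le CZ_t/y_t$, and $Z_{t+1}=0$ unless both halves are alive. Take two subclans of one half, or of another family, with relative frequencies $q_1,q_2$ at time $t$. By Lemma~\ref{L:feller}, the $\PP$-probability that they and both halves survive until $t+1$ is at most $S^Cq_1q_2y_t$. So the $\QQ$-probability that they survive until $t+1\le\xi$ is at most $S^Cq_1q_2$, which is the bound needed. Hence Corollary~\ref{C:small} holds under $\QQ$ up to time $\xi$, and the claim follows.

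If $\xi=\rho\wedge\zeta$ and both halves are alive at $\xi$, then $\zeta\le\rho$. Thus $\PP(\zeta\le\rho)\ge ce^{-S(B+\eta')}$.
\end{proof}

It remains to show that an old branch point does turn into a new strain. Fix small $\delta,\eta>0$. Call the state at a time $t\le\zeta$ \emph{ripe} if $V_t\le\eta$, exactly one branch point is older than $\delta S$, and that branch point has age at least $\rho/2$. Let $p$ then be the share of one of its two sides. Call a ripe state \emph{balanced} if $|p-\frac12|\le\eta$. Let $\sigma$ be the first time at which a family dies or $\Delta$ reaches $Rd$, that is, the first time at which the strains change.

\begin{lemma}[Maturation]\label{L:mature}
\mbox{}
\begin{itemize}
\item[(i)] The event that the state is ripe but not balanced throughout $[t,t+\rho/3]$ is negligible.
\item[(ii)] Let $\eps>0$, and let $\delta$ and $\eta$ be small enough. From a balanced state, w.h.p.\ the old branch point survives until it has age $Rd$, this is the time $\sigma$, and $\CX_\sigma\in G_{k+1}(\eps)$. W.h.p.\ the total mass stays below $m^*$ until then, and no other branch point reaches age $\rho$.
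\end{itemize}
\end{lemma}

\begin{proof}
In both parts \eqref{e:p} applies to the two sides, with $|\chi|\le1$ and
\[
 v\ge v':=S\big(1-U(\rho/2d)\big)\ge cS/\sqrt{\log S}.
\]

{\em (i).} While the state is ripe and not balanced, $\log y$ has drift at least $c\eta^2v'-C/y$. For a large constant $C_1$, this is at least $cv'$ as long as $y\ge C_1/v'$. So within one time unit, with probability at least $\frac12$, either $y$ drops below $C_1/v'$ or the state ceases to be ripe and unbalanced. In the first case the smaller side has mass at most $C\sqrt{\log S}/S$. By Lemma~\ref{L:feller} it dies in the next time unit with probability at least $e^{-C\sqrt{\log S}}$. The event therefore has probability at most $\exp(-c\rho e^{-C\sqrt{\log S}})$, which is negligible.

{\em (ii).} Let $a_t$ be the age of the old branch point and $J$ its family. As long as $|p-\frac12|\le2\eta$, and the two sides and the other families have diameter at most $2\delta S$, the masses satisfy \eqref{e:z} with
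\[
 \alpha_J(t)=1-u-\tfrac12\big(1-U(a_t/d)\big),\qquad\alpha_i=1-u\ \ (i\ne J),\qquad\chi_i=O(\eta^2)+o(1).
\]
The equilibrium is $z_i^*=\alpha_i^{-1}/(1+u\sum_j\alpha_j^{-1})$. So $z_J^*\ge w$ at all times. When $a_t=Rd$ we have $z^*_J=2w_{k+1}$ and $z^*_i=w_{k+1}$ for $i\ne J$.

Choose $b>0$ so small that, for all these $\alpha$, the set $\{V\le b\}$ contains no zero of $\Psi$ except $z^*$ and lies within $\frac12(\eps\wedge w\wedge k^{-1})$ of $z^*$ in each coordinate. Stop when $V$ reaches $b$, when $|p-\frac12|$ reaches $2\eta$, or when one of the above diameters reaches $2\delta S$. W.h.p.\ none of this happens within time $Rd$, for the following reasons.
\begin{itemize}
\item For $V$, use Lemma~\ref{L:escape} with $a=b/2$ and $\eta$ small.
\item For the diameters, use Corollary~\ref{C:small}. It also shows that they are at most $2\sqrt S$ at the end.
\item For $p$, note that by \eqref{e:F} the function $\exp(c_0v'(p-\frac12)^2)$ has drift at most $Cv'$. So $|p-\frac12|$ reaches $2\eta$ with probability at most $S^Ce^{-3c_0v'\eta^2}$.
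\end{itemize}
This proves (ii).
\end{proof}

\section{One change in the number of strains}\label{S:step}

In this section we describe the process up to the time $\sigma$. The evolution of the families does not depend on the distances between them, so we only keep track of the list of the $k$ families. The \emph{reference state} consists of $k$ distant points of mass $w$.

\begin{lemma}[Loss of memory]\label{L:mix}
For any two $k$-regular initial states, the laws of the list of families at time $2\sqrt S+1$ have total variation distance $o(1)$.
\end{lemma}

\begin{proof}
By Corollary~\ref{C:small}, w.h.p.\ the diameters are at most $2\sqrt S$ during $[\sqrt S,2\sqrt S+1]$ and $z$ stays close to $z^*$. Growth rates in family $i$ then differ from $Sf_i(z)$ by $O(S^{-1/2})$. By (P3) and Pinsker's inequality, we may replace them by $Sf_i(z)$ on this interval.

Then $z$ is an autonomous diffusion. In the coordinates $\tilde z_i:=\sqrt{2z_i}$ it is driven by a standard Brownian motion and has drift $-\frac S2\partial V/\partial\tilde z_i-1/(2\tilde z_i)$. The Hessian of $V$ is positive definite at the equilibrium, so nearby this drift contracts at rate $cS$. Under reflection coupling \cite{LR86}, the distance between two copies is dominated by an Ornstein--Uhlenbeck process with that rate. So w.h.p.\ the two mass vectors agree at time $\sqrt S+1$.

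The Girsanov density of the modified process depends only on $z$. Hence the law of the genealogy produced after time $\sqrt S+1$, with distances truncated at the elapsed time, depends only on the mass vector at that time. We can take this genealogy to be the same in both copies. By Corollary~\ref{C:small}, w.h.p.\ each family at time $2\sqrt S+1$ has a single ancestor at time $\sqrt S+1$. The two lists then agree.
\end{proof}

\begin{proposition}[One transition]\label{P:step}
There is $\tau_k=e^{S(B\wedge D+o(1))}$ such that the following holds for every $k$-regular initial state and every $\eps>0$.
\begin{itemize}
\item[(i)] W.h.p., at time $\sigma$ either one strain dies and $\CX_\sigma\in G_{k-1}(\eps)$, or one strain splits in two and $\CX_\sigma\in G_{k+1}(\eps)$. The probability of a split tends to $1$ if $B<D$, and to $0$ if $B>D$. W.h.p., until time $\sigma$ the total mass is at most $m^*$, and only a branch point which causes the split reaches age $\rho$.
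\item[(ii)] $\sup_{t\ge0}\PP(\sigma>t,\ \CX_t\notin G_k(\eps))\to0$.
\item[(iii)] The variable $\sigma/\tau_k$, the type of the transition and the index of the affected strain are asymptotically independent. The first is asymptotically standard exponential and the last is asymptotically uniform. Up to $o(1)$, the law of the type does not depend on the initial state.
\end{itemize}
\end{proposition}

\begin{proof}
Put $E:=B\wedge D$.

\step{Step 1 (An upper bound on $\zeta$)}
Uniformly over admissible initial states and $t\ge2\rho$,
\begin{equation}\label{e:typ}
 \PP\big(t<\zeta,\ \CX_t\notin G_k(\eps)\big)\to0 .
\end{equation}
Indeed, the masses are controlled by Proposition~\ref{P:mass}(i). A branch point older than $\eps S$ at time $t<\zeta$ was born in $[t-\rho,t]$, and Proposition~\ref{P:upper}(ii) applies.

Combine \eqref{e:typ} with Propositions~\ref{P:mass}(iii) and~\ref{P:lower}. From any admissible state, $\PP(\zeta\le4\rho)\ge e^{-S(E+o(1))}$. By the Markov property, for every $\eta'>0$,
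\begin{equation}\label{e:zeta}
 \zeta\le e^{S(E+\eta')}\qquad\text{w.h.p.}
\end{equation}

\step{Step 2 (Excluding irregular events)}
From now on the initial state is regular. By Corollary~\ref{C:small}, w.h.p.\ nothing happens before time $S^8$ and all branch points born by time $0$ disappear. Fix small $\delta,\eta>0$. We claim that, for an integer $t\ge S^8-1$, each of the following has cost strictly greater than $E$, where the condition is to hold at some time in $[t,t+1]\cap[0,\zeta]$ and refers to branch points born after time $0$.
\begin{itemize}
\item[(B1)] $V\ge D+\eta$.
\item[(B2)] $V\ge D$, and some branch point has age at least $\delta S$.
\item[(B3)] $V\ge\eta$, and some branch point has age at least $\rho/2$.
\item[(B4)] Some branch point has age at least $\rho/2$, and another has age at least $\delta S$.
\end{itemize}
All birth times lie in $[t-\rho,t+1]$, so summing over their integer parts only contributes a polynomial factor. Costs incurred in disjoint time intervals add, by the Markov property. Propositions~\ref{P:mass}(i) and~\ref{P:upper}(ii) thus give the costs $D+\eta$ for (B1), $D+I(\delta/2)$ for (B2), and $I(x)+\eta$ for (B3). Here $x$ is arbitrary, and $I(x)\uparrow B$.

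For (B4), let $b\le b'$ be the two birth times, and fix a large $x$. There are three cases.

If $b'\ge b+xS+2$, then $\CA_{\lfloor b\rfloor}(x)$ and $\CA_{\lfloor b'\rfloor}(\delta)$ occur in disjoint time intervals. If $b+\delta S+2\le b'<b+xS+2$, the same is true of $\CA_{\lfloor b\rfloor}(\delta)$ and $\CA_{\lfloor b'\rfloor}(x)$. In both cases the cost is at least $I(x)+I(\delta)$.

Otherwise put $s:=\lfloor b\rfloor$. Both branch points are born in $[s,s+2\delta S)$. Consider the clans of the individuals alive at time $s$; the expected number of relevant clans or pairs of clans is polynomial in $S$. At time $s+2\delta S$, either one clan has three members, or two clans have two members each, whose descendants survive until $s+8\delta S$. Apply Lemma~\ref{L:lin} with $\omega=8\delta$ and $b=\sqrt S$, where Proposition~\ref{P:mass}(ii) allows any $\bar z>w$. For small $\delta$ the cost is at least
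\[
 6\delta\,(4/w-32C_0\delta)\ge23\delta/w .
\]
After time $s+8\delta S$, Proposition~\ref{P:upper}(i) adds the cost $I(x)-I(8\delta)\ge I(x)-16\delta/w$. The total is at least $I(x)+7\delta/w$.

Letting $x\to\infty$ proves the claim. By \eqref{e:zeta} and a union bound over $t$, w.h.p.\ none of (B1)--(B4) ever occurs up to time $\zeta$. By Lemma~\ref{L:mature}(i), w.h.p.\ there is also no interval $[t,t+\rho/3]$, $t\in\mathbb N$, on which the state is ripe and never balanced.

\step{Step 3 (Proof of (i) and (ii))}
By (B1) the total mass does not reach $m^*$. So at time $\zeta$ either a family dies or $\Delta$ reaches $\rho$.

In the first case $\sigma=\zeta$ and $V_\zeta\ge D$. By (B1) the other masses are within $C\sqrt\eta$ of $w_{k-1}$, and by (B2) their diameters are at most $\delta S$.

In the second case, (B3) and (B4) show that the state is ripe throughout $[\zeta-\rho/2,\zeta]$. So it is balanced at some time. Apply Lemma~\ref{L:mature}(ii) at the first balanced time. W.h.p.\ a split follows, with $\zeta\le\sigma\le\zeta+Rd$ and $\CX_\sigma\in G_{k+1}(\eps)$.

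A death in a given unit interval has cost at least $D$, by Proposition~\ref{P:mass}(i). Reaching age $\rho$ in such an interval has cost at least $B$, by Proposition~\ref{P:upper}(ii). Together with \eqref{e:zeta} this identifies the type of the transition when $B\ne D$, and proves (i). It also shows that $S^{-1}\log\sigma\to E$ in probability.

For $t\le S^8$, statement (ii) is contained in Corollary~\ref{C:small}. For larger $t$, the event $t<\zeta$ is covered by \eqref{e:typ}. If $\zeta\le t<\sigma$, then w.h.p.\ a branch point reaches age $\rho$ at the time $\zeta\in[t-Rd,t]$. This has cost at least $B$.

\step{Step 4 (Proof of (iii))}
Let $\PP^\circ$ be the law started from the reference state, and put
\[
 \tau_k:=\inf\{t:\PP^\circ(\sigma>t)\le e^{-1}\},\qquad\phi_S(t):=\PP^\circ(\sigma>t\tau_k).
\]
By Step~3, $\tau_k=e^{S(E+o(1))}$. By Lemma~\ref{L:mix} it suffices to prove (iii) under $\PP^\circ$. Let $\mathcal M$ be any event which concerns only the type of the transition and the affected strain. Statement (ii), Lemma~\ref{L:mix} and the Markov property give
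\[
 \phi_S(s+t)=\phi_S(s)\phi_S(t)+o(1),\qquad\PP^\circ(\sigma>t\tau_k,\ \mathcal M)=\phi_S(t)\PP^\circ(\mathcal M)+o(1).
\]
Any subsequential limit of $\phi_S$ on the positive rationals is non-increasing and multiplicative. It is at least $e^{-1}$ for $t<1$ and at most $e^{-1}$ for $t\ge1$. So it equals $e^{-t}$. Finally, under $\PP^\circ$ the affected strain is uniform given the type, by symmetry.
\end{proof}

\section{Finishing up (Proofs of Theorems~\ref{T:phase} and~\ref{T:surv})}\label{S:finish}

\begin{proof}[Proof of Theorem~\ref{T:phase}]
\mbox{}

\step{Step 1 (Kernels which are eventually constant)}
Let $U$ be as in Section~\ref{S:mass}. The initial state is $1$-regular, and Proposition~\ref{P:step} can be applied successively any fixed number of times. All time scales below are exponential in $S$, so $Rd=o(\tau)$. After rescaling, each strain therefore shrinks to a point, and a split creates two points at distance zero. By Proposition~\ref{P:step}(ii) the masses at fixed rescaled times have the required limits. It remains to identify the transitions.

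{\em (i).} Here $D_1<B_1$, so w.h.p.\ the first transition is the death of the only strain. Take $\tau=\tau_1$.

{\em (ii).} Put $E_K:=B_K\wedge D_K$. For $k<K$, the condition $\theta<\theta_{K-1}$ gives $B_k<D_k$ and $B_k<E_K$. So w.h.p.\ a state with $k<K$ strains gains one within time $o(\tau_K)$. The condition $\theta>\theta_K$ gives $D_{K+1}<B_{K+1}$ and $D_{K+1}<E_K$. So w.h.p.\ a state with $K+1$ strains loses one within time $o(\tau_K)$.

The process thus reaches $K$ strains in time $o(\tau_K)$. It leaves this level after asymptotically exponential times of mean $\tau_K$, and returns in time $o(\tau_K)$. If $K=1$, then $B_1<D_1$, every departure is w.h.p.\ a split, and we take $\tau=\tau_1$.

If $K\ge2$, let $\pi_S$ be the probability of a split from the reference state. In an excursion upwards, a uniformly chosen strain splits and then one of the $K+1$ strains, chosen uniformly, dies. In an excursion downwards, a uniformly chosen strain dies and then one of the other $K-1$, chosen uniformly, splits. So for each ordered pair $i\ne j$, strain $j$ is replaced by a copy of strain $i$ at the asymptotic rate
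\[
 \frac1\tau:=\frac1{\tau_K}\Big(\frac{\pi_S}{K(K+1)}+\frac{1-\pi_S}{K(K-1)}\Big).
\]
Excursions of any other kind leave the rescaled tree unchanged. This is the $K$-Moran tree.

{\em (iii).} If $u=0$, distinct strains do not compete and so evolve independently. Since $B_1<D_1$, a $1$-regular strain w.h.p.\ splits into two $1$-regular strains, after an asymptotically exponential time of mean $\tau:=\tau_1$. This is the Yule tree.

\step{Step 2 (General kernels)}
Let $\tilde U$ equal $U$ on $[0,S^5]$ and $u$ on $[S^5+1,\infty)$, and be linear in between. Step~1 applies to $\tilde U$ with $R=S^5+1$, and $|U-\tilde U|(r)\le Cr^{-1}\1\{r\ge S^5\}$.

Fix $T$ and $n$. Stop the process when its total mass exceeds $n$, or when more than $n$ vertices of its genealogical tree have reached age $S^5d$. By Proposition~\ref{P:step}(i), the probability that the process with kernel $\tilde U$ is stopped before time $T\tau$ is small for large $n$, uniformly in large $S$. By (P3), the stopped processes for $U$ and $\tilde U$ have relative entropy at most
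\[
 C_nS^2\int_{S^5d}^\infty(d/a)^2\,\dd a=O(1/S).
\]
So the two laws on $[0,T\tau]$ have total variation distance $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:surv}]
We have $u=0$, and $R$ can be taken constant. If $\theta>\theta_c$, the population w.h.p.\ dies at the time $\sigma$ of Proposition~\ref{P:step}.

Let $\theta<\theta_c$. By Proposition~\ref{P:step}(i) there is $\eps_S\to0$ such that the reference state w.h.p.\ splits into two strains in $G_1(\eps_S)$, at a finite time $\sigma\ge1$. By Lemma~\ref{L:mix} the same holds, with the same $\eps_S$, from every $1$-regular state. In particular it holds uniformly on $G_1(\eps_S)$.

Strains evolve independently. So the strains obtained by such splits dominate a Galton--Watson process with two children with probability $1-o(1)$, and none otherwise. W.h.p.\ this process has infinitely many infinite lines of descent. Each such line provides a living strain at all times, and different lines eventually provide different strains.
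\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:four}]
Part (a) is the case $K=1$. Traced backwards in time, each pair of lineages in the Moran tree merges at rate two, which gives (b).

In (c), $\theta_k\to\theta_c$ for each fixed $k$, so $K\to\infty$. Then \eqref{e:theta} gives $w_K^5\to\theta/\theta_c$, which is the stated limit of $uK$. The convergence of the finite Kingman trees is proved in \cite{GPW09}.

For (d), consider the points of the Yule tree at time $s$. Given their number, the limiting frequencies of their descendants are uniformly distributed on the simplex. The sum of the squares of these frequencies tends to zero as $s\to\infty$. So the time at which two sampled lineages separate stays tight as $t\to\infty$.
\end{proof}

\begin{thebibliography}{BGKTW23}

\bibitem[BGKTW23]{BGKTW} A.~Blancas, S.~Gufler, S.~Kliem, V.~C.~Tran and A.~Wakolbinger. Evolving genealogies for branching populations under selection and competition. \emph{Ann. Appl. Probab.} 33, 2023. arXiv:2106.16201.

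\bibitem[CGOV84]{CGOV84} M.~Cassandro, A.~Galves, E.~Olivieri and M.~E.~Vares. Metastable behavior of stochastic dynamics: a pathwise approach. \emph{J. Stat. Phys.} 35:603--634, 1984.

\bibitem[Cha06]{Cha06} N.~Champagnat. A microscopic interpretation for adaptive dynamics trait substitution sequence models. \emph{Stochastic Process. Appl.} 116:1127--1160, 2006.

\bibitem[DG19]{DG19} A.~Depperschmidt and A.~Greven. Genealogy-valued Feller diffusion. arXiv:1904.02044.

\bibitem[DGP12]{DGP12} A.~Depperschmidt, A.~Greven and P.~Pfaffelhuber. Tree-valued Fleming--Viot dynamics with mutation and selection. \emph{Ann. Appl. Probab.} 22:2560--2615, 2012.

\bibitem[DP91]{DP91} D.~A.~Dawson and E.~A.~Perkins. Historical processes. \emph{Mem. Amer. Math. Soc.} 93(454), 1991.

\bibitem[Fen09]{Fen09} S.~Feng. Poisson--Dirichlet distribution with small mutation rate. \emph{Stochastic Process. Appl.} 119:2082--2094, 2009.

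\bibitem[FGB03]{FGB03} N.~M.~Ferguson, A.~P.~Galvani and R.~M.~Bush. Ecological and immunological determinants of influenza evolution. \emph{Nature} 422:428--433, 2003.

\bibitem[FW12]{FW} M.~I.~Freidlin and A.~D.~Wentzell. \emph{Random Perturbations of Dynamical Systems}. Third edition, Springer, 2012.

\bibitem[GPG+04]{GPG04} B.~T.~Grenfell, O.~G.~Pybus, J.~R.~Gog, J.~L.~N.~Wood, J.~M.~Daly, J.~A.~Mumford and E.~C.~Holmes. Unifying the epidemiological and evolutionary dynamics of pathogens. \emph{Science} 303:327--332, 2004.

\bibitem[GPW09]{GPW09} A.~Greven, P.~Pfaffelhuber and A.~Winter. Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees). \emph{Probab. Theory Related Fields} 145:285--322, 2009.

\bibitem[GPW13]{GPW13} A.~Greven, P.~Pfaffelhuber and A.~Winter. Tree-valued resampling dynamics: martingale problems and applications. \emph{Probab. Theory Related Fields} 155:789--838, 2013.

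\bibitem[KW17]{KW} S.~Kliem and A.~Winter. Evolving phylogenies of trait-dependent branching with mutation and competition. Part~I: Existence. arXiv:1705.03277.

\bibitem[LR86]{LR86} T.~Lindvall and L.~C.~G.~Rogers. Coupling of multidimensional diffusions by reflection. \emph{Ann. Probab.} 14:860--872, 1986.

\bibitem[LS09]{LS09} T.~M.~Liggett and R.~B.~Schinazi. A stochastic model for phylogenetic trees. \emph{J. Appl. Probab.} 46:601--607, 2009.

\bibitem[Per02]{Per02} E.~A.~Perkins. Dawson--Watanabe superprocesses and measure-valued diffusions. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1999)}, Lecture Notes in Math. 1781, Springer, 2002.

\bibitem[PV12]{PV12} P.~Pfaffelhuber and B.~Vogt. Finite populations with frequency-dependent selection: a genealogical approach. arXiv:1207.6721.

\bibitem[Rob62]{Rob62} A.~Robertson. Selection for heterozygotes in small populations. \emph{Genetics} 47:1291--1300, 1962.

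\bibitem[Tak90]{Tak90} N.~Takahata. A simple genealogical structure of strongly balanced allelic lines and trans-species evolution of polymorphism. \emph{Proc. Natl. Acad. Sci. USA} 87:2419--2423, 1990.

\bibitem[TLPF05]{TLPF05} F.~Tria, M.~L\"assig, L.~Peliti and S.~Franz. A minimal stochastic model for influenza evolution. \emph{J. Stat. Mech.} P07008, 2005.

\bibitem[YNS19]{YNS19} L.~Yan, R.~A.~Neher and B.~I.~Shraiman. Phylodynamic theory of persistence, extinction and speciation of rapidly adapting pathogens. \emph{eLife} 8:e44205, 2019.

\end{thebibliography}

\end{document}
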